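\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}

\begin{document}

\title[Large-scale geometry via Lagrangian tori]{On the large-scale geometry of star-shaped domains, via Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cristofaro-Gardiner and Hind that the star-shaped domains in $\RR^4$ contain quasi-flats of every rank for the coarse symplectic Banach-Mazur distance. In place of ECH capacities, the proof uses one classical fact, Viterbo's bound on the Maslov class of a Lagrangian torus. It applies equally in $\RR^{2m}$ for every $m \ge 2$. A separate short argument, which does use ECH capacities, recovers their refinement for dynamically convex domains.
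\end{abstract}


\maketitle

\section{Introduction}

\subsection{Domains in $\RR^4$}

For an open set $U \subset \RR^{2m} = \CC^m$ and $T>0$, put $T \cdot U = \{\sqrt{T} z \mid z \in U\}$, and write $U \to V$ if $U$ embeds symplectically into $V$. The coarse {\em symplectic Banach-Mazur distance} of Ostrover and Polterovich is
\[ d_{SM}(U,V) = \inf \{ \ln T \mid U \to T \cdot V, \ V \to T \cdot U \}. \]
Let $\|\cdot\|$ be the sup norm on $\RR^N$. A family of domains $X_v$, $v \in \RR^N$, is a {\em quasi-flat of rank $N$} if there are $A,B>0$ with
\[ A^{-1}\|v-w\| - B \le d_{SM}(X_v,X_w) \le A \|v-w\| + B \]
for all $v,w$. A class of domains has {\em infinite quasi-flat rank} if it contains such a family for every $N$. A {\em star-shaped} domain will be bounded, with smooth boundary transverse to the radial vector field.

The purpose of this note is to give a simpler proof of the following result.

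\begin{theorem}[Cristofaro-Gardiner and Hind {\cite[Thm.~1.2]{cgh}}]
\label{thm:main}
The star-shaped domains in $\RR^4$ have infinite quasi-flat rank for $d_{SM}$.
\end{theorem}

The proof in \cite{cgh} is the only earlier one that we know. It rests on the ECH capacities \cite{h} and on their computation for concave toric domains \cite{ccfhr}. Domains are assembled from prescribed weight expansions, and the integer optimization problem that gives their capacities is then estimated in several ranges of the index.

We use none of this. Our one outside input is a theorem going back to Viterbo \cite{v}: a Lagrangian torus of small displacement energy carries a loop of small positive area and bounded Maslov index. Our domains are smoothed unions of $N$ explicit blocks. From an embedding of one domain into too small a multiple of another, we write down a torus in $\CC^3$ that contradicts Viterbo's theorem. The outcome is the estimate
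\begin{equation}
\label{eqn:main}
\|v-w\| - \ln 40 \ \le \ d_{SM}(X_v,X_w) \ \le \ (8N+1)\|v-w\| + \ln 2 .
\end{equation}

\begin{remark}
As in \cite{cgh}, the domains are toric and the upper bound comes from inclusions. These are the features from which \cite{cgh} deduces its results on exact $4$-manifolds, on $T^*S^2$, and on the fine and contact Banach-Mazur distances. We have nothing to add to those deductions.
\end{remark}

\begin{remark}
The plan of storing the parameters in pieces of very different proportions is taken from \cite{cgh}. Obstructing embeddings by the area classes of Lagrangian tori is the idea behind the shape invariant of Sikorav \cite{s} and Eliashberg \cite{e}, which Rosen and Zhang \cite{rz} used to find quasi-flats of domains in $T^*T^m$. In $\RR^4$, area and Maslov classes are played against each other by Hind--Opshtein \cite{ho}, Hind--Kerman \cite{hk} and Hind--Zhang \cite{hz}. The intersection theorems of \cite{hk,hz} are the closest results we know to Proposition~\ref{prop:key} below. They are proved by neck-stretching and give sharp obstructions, for tori in a cylinder at most twice as wide as the torus. Our proposition loses a constant factor but needs no such cylinder.

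Lagrangian suspension, our main construction, is a standard device in Hofer geometry; see \cite{p}. It is also known that a union of two cylinders has finite capacity \cite{gh,ghr}. Lemma~\ref{lem:cross} is an elementary form of that fact.
\end{remark}

\subsection{Higher dimensions}

Unlike ECH, Viterbo's theorem is not tied to dimension four, and the same proof gives more.

\begin{theorem}
\label{thm:higher}
For every $m \ge 2$ and every $N$, there are star-shaped domains $X_v \subset \RR^{2m}$, $v \in \RR^N$, satisfying \eqref{eqn:main}.
\end{theorem}

Usher \cite{u} found quasi-flats of every rank in these dimensions for the larger, fine, distance. For the coarse distance and $m \ge 3$, we have not found the statement in the literature.

\subsection{Dynamically convex domains}

The domains of \cite{cgh} have a further property, not asserted in Theorem~\ref{thm:main}: they are dynamically convex. Our Lagrangian argument does not give this. For completeness we show in \S\ref{sec:dc} that the same parameters, with ellipsoids as blocks, quickly give this refinement too.

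\begin{theorem}[{\cite[Ex.~1.4]{cgh}}]
\label{thm:dc}
The dynamically convex domains in $\RR^4$ have infinite quasi-flat rank for $d_{SM}$.
\end{theorem}

Here we follow \cite{cgh} in using ECH capacities, but a subadditivity property replaces the weight expansions and the optimization. Theorems~\ref{thm:main} and~\ref{thm:higher} do not depend on \S\ref{sec:dc}.

\section{Proofs}

\subsection{Lagrangian tori}

We first recall the tool that we need. Let $\lambda = \frac12 \sum (x_j dy_j - y_j dx_j)$. A Lagrangian torus $\Lambda \subset \CC^m$ has an {\em area class} $\cA(\gamma) = \int_\gamma \lambda$ and a {\em Maslov class} $\mu(\gamma)$, both homomorphisms on $H_1(\Lambda;\ZZ)$. If $\Lambda$ is parametrized by $s \in (\RR/\ZZ)^m$, then the complex Jacobian $\det (\partial z_j/\partial s_l)$ vanishes nowhere, and $\mu(\gamma)$ is twice its winding number along $\gamma$.

The {\em displacement energy} $e(\Lambda)$ is the infimum of $\int_0^1 (\max F_t - \min F_t)\,dt$ over the compactly supported Hamiltonians $F_t$ whose time-one map takes $\Lambda$ off itself.

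\begin{theorem}[\cite{v}, \cite{g}]
\label{thm:viterbo}
If $\Lambda \subset \CC^m$ is an embedded Lagrangian torus and $e(\Lambda) < a$, then some loop $\gamma$ on $\Lambda$ has
\[ 0 < \cA(\gamma) < a \quad \text{and} \quad |\mu(\gamma)| \le m+1. \]
\end{theorem}

The Maslov bound is Viterbo's. The formulation with displacement energy is contained in the main theorem of Ginzburg \cite{g}, applied to a Lagrangian torus: for every $\delta>0$ it gives a loop with $0<\cA \le e(\Lambda)+\delta$ and $1 \le \mu \le m+1$.

We will bound $e(\Lambda)$ by hand, as follows.

\begin{lemma}
\label{lem:cross}
Let $\Lambda \subset \CC^m$ be compact, $m \ge 2$, and let $\sigma>0$. If $\min(\pi|z_1|^2, \pi|z_m|^2) \le \sigma$ at every point of $\Lambda$, then $e(\Lambda) \le 4\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma = \pi\rho^2$, and take $R$ with $|z|<R$ on $\Lambda$. Choose smooth functions $f: \RR \to \RR$ and $\chi : \RR \to [-\sigma,\sigma]$ such that $f(x)=0$ for $x \le \rho$, $f(x) = R+\rho$ for $x \ge 2\rho$, and $\chi(u) = 3\rho u$ for $|u| \le \rho$. In the symplectic coordinates $x$ and $u = y-f(x)$ on $\CC$, the Hamiltonian $F = \chi(u)$ has time-one map $(x,u) \mapsto (x+\chi'(u),u)$. This sends the disc $\{|z| \le \rho\}$ into $\{x \ge 2\rho,\ |u| \le \rho\}$, where $y \ge R$. Hence the time-one map of $F(z_1)+F(z_m)$ displaces $\Lambda$. This Hamiltonian takes values in $[-2\sigma,2\sigma]$, and still does after it is cut off away from the trajectory of $\Lambda$.
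\end{proof}

\subsection{An embedding obstruction}

On $\CC^2$, set
\[ H = \pi|z_2|^2 - 4\pi|z_1|^2, \qquad L_{a,b} = \{ \pi|z_1|^2 = a,\ H = b \}. \]
Thus $H$ generates a circle action, and $L_{a,b}$ is the product of two circles of areas $a$ and $4a+b$.

\begin{proposition}
\label{prop:key}
Let $a \ge 20b>0$, let $U \subset \CC^2$ be a simply connected open set containing $L_{a,b}$, and let $\phi: U \to \CC^2$ be a symplectic embedding. Then at some point of $\phi(L_{a,b})$ one of the following holds:
\begin{itemize}
\item[(i)] $H \le -b/20$;
\item[(ii)] $\pi|z_1|^2 \ge a/20$ and $H \ge b/20$.
\end{itemize}
\end{proposition}

\begin{remark}
({\em Idea of the proof.}) The displacement energy of $L_{a,b}$ detects $a$, but not the smaller number $b$. Spinning the torus about $a/b$ times around the circle action magnifies $H$ by that factor, and records it in a third complex coordinate. Displacement energy in $\CC^3$ then detects both numbers at once.
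\end{remark}

\begin{proof}
Suppose that no point of $L = \phi(L_{a,b})$ satisfies (i) or (ii). Since $b \le a/20$, there is a positive integer $n$ for which $c = a-nb$ lies in $[a/20,a/10]$. Put $h = c+nH$, and note that $nb<a$. The failure of (i) and of (ii) give, respectively,
\begin{equation}
\label{eqn:h}
h>0 \quad \text{and} \quad \min(\pi|z_1|^2,h) \le 3a/20 \qquad \text{on } L.
\end{equation}
Let $r = \sqrt{h/\pi}$ and define the suspension
\[ S : L \times \RR/\ZZ \to \CC^3, \qquad S(z,t) = \big(e^{8\pi i n t}z_1,\ e^{-2\pi i n t}z_2,\ e^{2\pi i t} r(z)\big). \]
This is an embedding, because the last coordinate determines $t$ and the others then determine $z$. Also
\begin{equation}
\label{eqn:pullback}
S^*\lambda = \lambda|_L + (h-nH)\,dt = \lambda|_L + c\,dt
\end{equation}
is closed, so the image of $S$ is a Lagrangian torus $\Lambda$. By \eqref{eqn:h} and Lemma~\ref{lem:cross}, $e(\Lambda) \le 12a/20 < a$.

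Next we compute the area and Maslov classes of $\Lambda$. Parametrize $L$ by the angles $s_1,s_2$ of $L_{a,b}$, and let $\gamma_1,\gamma_2,\gamma_3$ be the $s_1$-, $s_2$- and $t$-circles of $\Lambda$. As $U$ is simply connected, $\phi$ preserves areas and Maslov indices of loops. So by \eqref{eqn:pullback} the three circles have areas
\[ a, \qquad 4a+b, \qquad a-nb. \]
The complex Jacobian of $S$ is
\[ 2\pi i \, r \, e^{2\pi i(3n+1)t} \, \det \begin{pmatrix}
\partial_{s_1} z_1 & \partial_{s_2} z_1 & 4n z_1 \\
\partial_{s_1} z_2 & \partial_{s_2} z_2 & -n z_2 \\
\partial_{s_1} \ln r & \partial_{s_2} \ln r & 1
\end{pmatrix}. \]
The matrix does not depend on $t$, so $\mu(\gamma_3) = 6n+2$. To find the other two indices, increase the constant $c$ in the definition of $S$, keeping $n$ fixed. The map stays a Lagrangian embedding, so the determinant stays nonzero. As $c \to \infty$ the last row tends uniformly to $(0,0,1)$, and the determinant tends to the complex Jacobian of $L$. Hence $\mu(\gamma_1) = \mu(\gamma_2) = 2$.

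The homomorphism $\cA - \frac{a}{2}\mu$ therefore takes the values $0$, $3a+b$ and $-n(3a+b)$ on our basis. All of its values are thus multiples of $3a+b$. But Theorem~\ref{thm:viterbo} provides a loop with $0<\cA<a$ and $|\mu| \le 4$. On this loop $|\cA - \frac a2 \mu| < 3a$, which forces $\cA = \frac a2 \mu \in a\ZZ$. This contradicts $0<\cA<a$.
\end{proof}

\subsection{Choice of parameters}

For $v \in \RR^N$ and $1 \le j \le N$, set
\begin{align*}
a_j(v) &= 20 \exp\big(4(N+j)\|v\| + v_j\big), \\
b_j(v) &= \exp\big(4(N+1-j)\|v\| - v_j\big).
\end{align*}
Then $a_j \ge 20 b_j$, and the functions $\ln a_j$ and $\ln b_j$ are $(8N+1)$-Lipschitz. One can picture the points $(a_j,b_j)$ as the corners of a staircase. The next lemma says that, of any two staircases, one has a corner sticking far out of the other.

\begin{lemma}
\label{lem:stairs}
Suppose that $\|v\| \ge \|w\|$. Put $D = \|v-w\|$ and choose $j$ with $|v_j-w_j| = D$. Then $b_j(v) \ge e^D$, and
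\[ \max \left( \frac{a_j(v)}{a_l(w)}, \frac{b_j(v)}{b_l(w)} \right) \ge e^D \qquad \text{for every } l. \]
\end{lemma}

\begin{proof}
We have $D \le 2\|v\|$, and $\ln b_j(v) \ge 3\|v\|$, which gives the first claim. Since $\|w\| \le \|v\|$, the two ratios are at least $e^{\xi}$ and $e^{-\xi}$ respectively, where $\xi = 4(j-l)\|v\| + v_j - w_l$. If $l=j$, then $|\xi| = D$. Otherwise $|\xi| \ge 4\|v\| - 2\|v\| \ge D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Define
\[ P_{a,b} = \{ \pi|z_1|^2 \le a,\ -1 \le H \le b \}, \qquad K_v = \bigcup_{j=1}^N P_{a_j(v),b_j(v)}. \]
Then $K_v = \{g \le 1\}$, where
\[ g = \min_j \, \max \big( \pi|z_1|^2/a_j(v),\ H/b_j(v),\ -H \big). \]
This function is continuous, torus-invariant, homogeneous of degree two and positive on the unit sphere. Choose a smooth torus-invariant function $\tilde g$ on the sphere with $g/2 < \tilde g < g$, extend it with the same homogeneity, and let $X_v = \{\tilde g<1\}$. This is a star-shaped domain, and
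\[ K_v \subset X_v \subset 2 \cdot K_v. \]
We claim that \eqref{eqn:main} holds. Let $D = \|v-w\|$.

The Lipschitz bounds give $K_v \subset e^{(8N+1)D} \cdot K_w$, and so $X_v \subset 2e^{(8N+1)D} \cdot X_w$. The same holds with $v$ and $w$ exchanged, which proves the upper bound.

For the lower bound we may assume $\|v\| \ge \|w\|$. Take $j$ as in Lemma~\ref{lem:stairs}, and put $a = a_j(v)$ and $b = b_j(v)$, so that $L_{a,b} \subset X_v$. Suppose that $X_v \to T \cdot X_w$. The point given by Proposition~\ref{prop:key} lies in $2T \cdot K_w$, so for some $l$ it satisfies
\[ \pi|z_1|^2 \le 2T a_l(w), \qquad -2T \le H \le 2T b_l(w). \]
In case (i) we get $40T \ge b$. In case (ii) we get both $40T \ge a/a_l(w)$ and $40T \ge b/b_l(w)$. Either way, Lemma~\ref{lem:stairs} gives $40T \ge e^D$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:higher}}

On $\CC^m$, take
\[ H = \pi|z_2|^2 - (m+2)\pi|z_1|^2. \]
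For $3 \le k \le m$, add the condition $\pi|z_k|^2 = a$ to the definition of $L_{a,b}$, the condition $\pi|z_k|^2 \le a$ to that of $P_{a,b}$, and the corresponding term to $g$.

In the proof of Proposition~\ref{prop:key}, the map $S$ now multiplies $z_1$ by $e^{2\pi i(m+2)nt}$ and $z_2$ by $e^{-2\pi i nt}$, keeps $z_3,\dots,z_m$, and appends the coordinate $e^{2\pi i t}r$. As before, its image is a Lagrangian torus in $\CC^{m+1}$ with displacement energy less than $a$. The same computation shows that the $t$-circle has area $a-nb$ and Maslov index $2(m+1)n+2$, and that the other circles have the same areas and indices as on $L_{a,b}$. So the values of $\cA - \frac a2\mu$ are multiples of $(m+1)a+b$. Theorem~\ref{thm:viterbo} gives a loop with $0<\cA<a$ and $|\mu| \le m+2$, on which
\[ |\cA - \tfrac a2 \mu| < (\tfrac m2+2)a \le (m+1)a. \]
Again $\cA \in a\ZZ$, a contradiction. Thus Proposition~\ref{prop:key} holds in $\CC^m$, and \S\ref{sec:main} applies without further change. \qed

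\subsection{Proof of Theorem~\ref{thm:dc}}
\label{sec:dc}

We use two published facts about the ECH capacities $c_k$.

First \cite{h}, they are monotone under symplectic embeddings and satisfy $c_k(T \cdot X) = Tc_k(X)$. For the ellipsoid
\[ Q_{a,b} = \{q_{a,b} \le 1\}, \qquad q_{a,b} = \pi|z_1|^2/b + \pi b|z_2|^2/a^2, \]
the sequence $c_0,c_1,\dots$ lists the numbers $xb + ya^2/b$, $x,y \in \ZZ_{\ge 0}$, in increasing order with repetitions. Hence $c_k(Q_{a,b}) = kb$ for $k \le a^2/b^2$, and for all $k \ge 1$
\begin{equation}
\label{eqn:ellipsoid}
c_k(Q_{a,b}) \le \min(kb, \sqrt{2k}\,a).
\end{equation}
For the second bound, the triangle $\{x,y \ge 0,\ xb+ya^2/b \le \sqrt{2k}\,a\}$ has area $k$. It is covered, with area to spare, by the unit squares whose lower left corners are its lattice points, so it has more than $k$ lattice points.

Second \cite[Thm.~1.21]{ccfhr}, let $X = \{ \pi(|z_1|^2,|z_2|^2) \in \Omega \}$ be a concave toric domain, meaning that $\Omega$ is bounded by the axes and the graph of a convex function joining them. Then
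\[ c_k(X) = \max_\Gamma \sum_{\nu} \inf \{ \nu \cdot p \mid p \in \RR^2_{\ge 0} \setminus \Omega \}. \]
Here $\Gamma$ runs over the concave lattice paths that enclose, with the axes, exactly $k$ lattice points not on $\Gamma$, and $\nu \in \ZZ_{\ge 0}^2$ runs over the edge vectors of $\Gamma$ turned through a right angle. A finite union of our ellipsoids $Q_l$ is a concave toric domain. If $p_l \in \RR^2_{\ge 0}$ lies outside the moment triangle of $Q_l$ for each $l$, then $\sum p_l$ lies outside all of these triangles. Therefore
\begin{equation}
\label{eqn:subadd}
c_k\Big(\bigcup_l Q_l\Big) \le \sum_l c_k(Q_l).
\end{equation}

Now put
\[ Z_v = \bigcup_j Q_{a_j(v),b_j(v)}, \qquad Y_v = \{0\} \cup \Big\{ \Big(\sum_j 1/q_{a_j(v),b_j(v)}\Big)^{-1} < 2 \Big\}, \]
so that $Z_v \subset Y_v \subset 2N \cdot Z_v$. In the coordinates $\pi|z_1|^2,\pi|z_2|^2$, and away from the origin, the function defining $Y_v$ is smooth and homogeneous with positive partial derivatives. So $Y_v$ is a strictly monotone toric domain, and such domains are dynamically convex \cite[Prop.~1.8]{ghr}. With $D = \|v-w\|$, inclusions give
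\[ d_{SM}(Y_v,Y_w) \le 3(8N+1)D + \ln(2N). \]

Conversely, let $\|v\| \ge \|w\|$ and suppose that $Y_v \to T \cdot Y_w$. Take $a = a_j(v)$ and $b = b_j(v)$ as in Lemma~\ref{lem:stairs}, and let $k = \lfloor a^2/b^2 \rfloor$, so that $a \le \sqrt{2k}\,b$. By \eqref{eqn:subadd} and \eqref{eqn:ellipsoid}, there is an $l$ with
\[ kb = c_k(Q_{a,b}) \le 2NT c_k(Z_w) \le 2N^2T \min\big(k b_l(w), \sqrt{2k}\,a_l(w)\big). \]
Thus $b/b_l(w)$ and $a/a_l(w)$ are both at most $4N^2T$. By Lemma~\ref{lem:stairs}, $d_{SM}(Y_v,Y_w) \ge D - \ln(4N^2)$. \qed

\end{document}
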